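# AN EXACT DEMAND CURVE FOR A KINETIC ECONOMY

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Which demand curve does a gas of traders obey, and for how long? We compute the curve and its lifetime.*

## Summary

Wan Abdullah found by simulation that $N$ agents following a simple buying rule settle at a higher mean price when goods are scarcer. We prove an exact form of this law. Let the initial prices range over $[1,A]$, and let $\rho$ be the ratio of goods to money. Suppose that $\rho\log N\to\varphi$. Under explicit bounds on $A$ and $\varphi$, the mean price at time $N^s$ converges to

$$1+(A-1)\,\bigl(1-2\varphi\min(s,1)\bigr)_+ .$$

There is a sharp transition at $\rho=1/(2\log N)$. Below it, price dispersion lasts for a time exponential in $N$, whose rate we find. Above it, dispersion lasts for a time $N^{1/(2\varphi)+o(1)}$. At any fixed ratio, all agents adopt the lowest price in time $O(\log N)$. We also explain the linear total wealth seen in the simulations, and show that the buy and sell models are mirror images.

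## INTRODUCTION

Kinetic models of markets ask how much economics follows from pairwise encounters alone. In many models with a commodity, the price is fixed [3] or fluctuates around a given value [4]. Wan Abdullah [1] let each agent carry a price and pass it on through trade. His simulations produced a demand curve. He left open its dependence on $N$, an abrupt change in the spread of prices, the linearity of total wealth, and the difference between buying and selling dynamics.

The closest later work is by Wan Abdullah and Khidzir [2], who simulated the wealth distribution. They described prices as sinking towards the lowest value while agents without goods pump them up. We know of no analytical treatment of the model.

Our proof makes their picture quantitative. Goods first gather into about $\rho N$ parcels, each worth nearly one agent's wealth. A parcel then leaves a fragment behind whenever it meets a buyer poorer than all its previous owners. As in the classical theory of records [5], this happens about $\log N$ times. High prices spread like an epidemic among agents without goods, and survive when these agents are a majority.

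## THE BUY MODEL

Agent $i$ has money $d_i$, goods $b_i$, price $h_i$ and wealth $w_i=d_i+h_ib_i$. If $b_i>0$, the agent is a *holder*, and the goods form a *parcel* of *value* $h_ib_i$. Otherwise the agent is *empty*. All agents start as holders. Each pair meets at rate $1/N$, with the following outcomes.

1. **Transfer.** An empty agent who meets a holder buys from the holder.
2. **Merger.** Of two holders with different prices, the one with the higher price buys. Holders with equal prices do nothing.
3. Two empty agents both leave with the higher of their prices.

In a trade, the buyer $j$ takes $\min(b_i,d_j/h_i)$ from the seller $i$ at price $h_i$, and adopts that price. For unequal prices these are the rules of [1]. For equal prices we follow the wording of [2], where holders buy at a lower price and empty agents buy at any price. One round of the simulations in [1] takes a time of order $N$.

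Wealth changes only for the buyer in a merger, for whom it falls by $b_j(h_j-h_i)$. It stays positive, so every buyer ends the trade as a holder.

A trade *overflows* if the seller keeps some goods. An overflowing transfer is a *split*. The number $X$ of holders therefore changes by

$$\Delta X=\mathbf 1\{\text{overflow}\}-\mathbf 1\{\text{merger}\}.\tag{1}$$

Write $x=X/N$, and let $M$ be the total amount of goods. Subscripts restrict these quantities to given prices, as in $X_y$, $X_{\le y}$ and $M_{>y}$. A dot denotes the drift, that is, the expected rate of change given the present state.

Goods never move to a higher price. Hence $M_{\le y}$ never decreases, and

$$\dot M_{\le y}=X_{\le y}M_{>y}/N.\tag{2}$$

The same holds with $<,\ge$ in place of $\le,>$.

In particular, some holder always has the lowest initial price $p$. From any state, at most $N-1$ suitable meetings give this price to everyone. So *almost surely all prices end at $p$, whatever the supply of goods*. Let $\tau_c$ be the time at which this happens. Let $\tau\le\tau_c$ be the first time at which all holders have price $p$. After $\tau$ there are no mergers, wealths are constant and $X$ never decreases.

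## ANALYSIS

### The initial state

Every agent starts with goods $\rho$, so $M=\rho N$. Prices are independent, with a fixed density on $[1,A]$ that is at least $\gamma>0$.

The initial amounts of money are independent of each other and of the prices, with a common density supported in $[1,1+\rho]$. This density may be arbitrarily narrow. Its only role is to prevent exact ties in wealth.

The demand curve appears under the condition

$$A<3/2,\qquad \rho\log N\to\varphi\in(0,\gamma/2).\tag{C}$$

For uniform prices $\gamma>2$, so all $\varphi\le1$ are allowed. For the normal law of [1], restricted to $1\pm0.18$ and rescaled, all $\varphi\le0.95$ are allowed.

We write "whp" for "with probability tending to one". The positive constants $c,C$ do not depend on $N$.

**Lemma 1.**

(a) *Almost surely, wealths are distinct at all times.*

(b) *The expected time until $M_p>M/2$ is $O(\rho^{-1}\log N)$.*

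(c) *Under (C), whp $N^{1-o(1)}$ agents have wealth below $1-2\rho^{1/20}$ at time $1$. For fixed $\rho$, whp at least $cN$ agents have wealth below $\rho/8$ at time $1$.*

*Proof.* (a) Fix a finite sequence of meetings and the outcomes of all comparisons. Each $w_i$ is then a rational function of the initial data, with only prices in the denominators. Setting all prices to $1$ in this expression gives $d_i(0)+\rho$. Thus $w_i-w_j$ is a nonzero rational function, and it vanishes with probability zero.

(b) Let $b^*=1+\rho+A\rho$, which bounds every $b_i$. Then $X_p\ge\max(1,M_p/b^*)\ge(M_p+b^*)/2b^*$. While $M_p\le M/2$, the drift of $\log(M_p+b^*)$ is at least

$$\frac{X_pM_{>p}}{2N(M_p+b^*)}\ge\frac{\rho}{8b^*}.$$

This logarithm can rise by at most $\log(N+1)$, so optional stopping gives (b).

(c) Call the bottom third of $[1,A]$ low and the top third high. Let an agent with a high price repeat the following cycle, always with partners who have met nobody else.

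- He meets a low agent, and loses wealth in the merger.
- He meets high agents until he is empty, which takes at most $\lceil2A\rho\rceil$ meetings.
- He buys from one more high agent.

Each cycle lowers his wealth $w$ by at least $c\min(\rho,w)$. The target is reached within $k$ meetings, where $k=O(\rho^{-19/20})$ under (C) and $k=O(1)$ for fixed $\rho$.

In the graph of meetings during $[0,1]$, a given agent is the centre of an isolated star with $n\le k$ edges with probability $(1+o(1))e^{-n-1}/n!$. Independently, the prices follow the script with probability at least $c^{k+1}$. The expected number of successful stars is therefore at least $Ne^{-O(k\log k)}$. Under (C) this is $N^{1-o(1)}$.

Resampling one agent's initial data changes the count by at most $1$. Resampling one pair's meetings changes it by at most $2$, and only with probability $O(1/N)$. By the Efron–Stein inequality the variance is $O(N)$, which proves (c). ∎

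### The early period

Assume (C) for the rest of this section, and put

$$\ell=\log(1/\rho),\qquad \varepsilon=\rho^{9/10},\qquad t_0=\rho^{-5/4},\qquad T=\rho^{-3}.$$

We use polynomially many processes on $[0,T]$. Except for $G$ in Lemma 2, all have jumps bounded by a power of $\log N$. By Freedman's inequality [6], whp their increments differ from their integrated drifts by at most $N^{2/3}$, simultaneously on all subintervals of $[0,T]$.

We work on this event, so drift inequalities may be integrated over random intervals. Errors $O(N^{1-c})$ are omitted next to quantities of size at least $N/(\log N)^C$.

**Lemma 2.** *There is a constant $w_*>1/2$ such that whp every agent has $d_i+b_i\ge w_*$ throughout $[0,T]$. Whp all but $\rho^{20}N$ agents have $d_i+b_i\ge1-\varepsilon$ throughout $[0,T]$.*

*Proof.* Choose $\beta_0>2$ and $\lambda>1$ with $\beta_0(A-1)<1$ and $\lambda\beta_0\varphi<\gamma$. Put $\beta=\beta_0\log N$. Consider the $O(\ell)$ levels $y=(A-1)\lambda^{-m}$, $m\ge1$, down to the first one below $\rho^5$. At level $y$ define

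$$g(b)=e^{\lambda\beta yb}-1,\qquad G=\sum_{h_i>1+y}g(b_i),\qquad F=\gamma y,\qquad \xi(t)=\frac{F}{1+Ft/2}.$$

Let $Y=X_{\le1+y}$. Only mergers between two of these holders reduce $Y$, so $\dot Y\ge-Y^2/2N$. Up to negligible errors, $Y(0)\ge FN$, and hence $Y\ge N\xi$.

We have $g(b+b')=g(b)+g(b')+g(b)g(b')$. So a trade at a price above $1+y$ raises $G$ by at most $g(b_i)g(b_j)$. A trade at a lower price removes the buyer's term. Thus

$$\dot G\le G^2/2N-GY/N.$$

Since $b_i\le1+3\rho$ and $\beta_0(A-1)<1$, the jumps of $G$ are $O(N^{1-c})$. While $G\le N$, their absolute values accumulate at rate $O(N)$. Freedman's inequality therefore bounds the martingale error by $N^{1-c/3}$.

Again up to negligible errors,

$$G(0)/N\le(1-F)(e^{(1-c)F}-1)\le(1-c)F.$$

So $u=G/N-\xi$ satisfies $u(0)\le-cF$ and $\dot u\le u^2/2$. It follows that $u\le-cF/(1+cFt/2)$, and $G\le N\xi$ on $[0,T]$.

Put $\pi_j=b_j(h_j-1)$ and

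$$\Gamma(t)=\int_0^t\frac1N\sum_j(e^{\beta\pi_j}-1)\,dt'.$$

If $y<h_j-1\le\lambda y$, the $j$th term is at most $g(b_j)$. If $h_j-1\le\rho^5$, it is $O(\rho^4)$. Since $\int_0^T\xi=O(\ell)$ at each level, whp $\Gamma(T)\le C\ell^2$.

Let $P_i$ be the sum of the values $\pi_j$ of all partners of $i$, taken just before each meeting. A purchase from $j$ lowers $d_i+b_i$ by at most $\pi_j$, and a sale does not lower it. Hence $d_i+b_i\ge1-P_i$. The process $e^{\beta P_i-\Gamma}$ is a supermartingale, so

$$\Pr\bigl(P_i(T)>a,\ \Gamma(T)\le C\ell^2\bigr)\le e^{C\ell^2-\beta a}.$$

For the first claim, take $a\in(1/\beta_0,1/2)$ and a union bound. For the second, take $a=\varepsilon$ and use Markov's inequality. ∎

From now on we stop the process if the first bound of Lemma 2 fails before $T$. All wealths then lie in $[w_*,1+3\rho]$.

An overflow leaves the buyer without money, so it requires $b_i+b_j>1/2$. Its indicator is thus at most $2(b_i+b_j)$, and overflows occur at total rate at most $2M$. For any set $I$ of prices, $X_I$ can rise only through an overflow whose seller's price is in $I$. Therefore

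$$\dot X_I\le2M_I+2\rho X_I\le4M,\qquad \dot X\le2M-\frac{X^2-\sum_yX_y^2}{2N}.\tag{3}$$

The count $X_{>y}$ rises only through splits, at rate at most $2M_{>y}$. Suppose that $X_{\le y}\ge\chi N$, where $\chi\ge\rho/4$. Then

$$V=X_{>y}+4M_{>y}/\chi\quad\text{satisfies}\quad V\le17N,\qquad \dot V\le-\chi V/2.\tag{4}$$

The same holds with $<,\ge$.

By Lemma 1(b), whp $X_p\ge\rho N/4$ from time $T/4$ onwards. Apply (4) in expectation, with $y=p$. Since $V\ge1$ before $\tau$, we obtain

$$\tau\le T/2\quad\text{whp}.\tag{5}$$

Next, $\dot M_y\le\rho X_y$. By (3), $W=X_y+\rho^{-1/2}M_y$ has $\dot W\le2\rho^{1/2}W$. Gronwall's inequality gives $W\le CN^{2/3}e^{2\rho^{1/2}t}$, so

$$X_y\le N^{3/4}\quad\text{for all }y\text{ and all }t\le t_0.\tag{6}$$

### Counting splits

Order the agents by current wealth. Among the $k$ poorest, let $H_k$ be the number of holders and $E_k=k-H_k$ the number of empty agents. The *rank* of a parcel is the number of agents whose wealth is less than its value. A parcel of positive rank contains more than $1/3$ unit of goods, so there are at most $3M$ such parcels.

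Suppose that a parcel of rank $r$ is offered to the $j$th poorest agent, who is empty. If $j>r$, it moves intact. If $j\le r$, it splits, and the buyer's part has rank $j-1$. The remainder has value at most $1+3\rho-w_*<w_*$, so it has rank $0$.

Fix a price $y$ and an integer $K\ge1$. Let $B_k$ be the number of parcels of price $y$ and rank at least $k$. Let $S$ count the splits at price $y$, and put

$$\Psi=\sum_{K\le k\le N/8}\frac{B_k}{k}\Bigl(2+\frac{H_k}N\Bigr).$$

**Lemma 3.** *The following hold while $X\le3N/4$.*

(a) *Transfers contribute at most $-\frac1{8N}\sum_{K\le k\le N/8}B_k$ to the drift of $\Psi$, and at most $27\rho(K-1)$ to the drift of $S+72\Psi$.*

(b) *Let $K=\lceil\rho^3N\rceil$ or $K=\lceil\rho^{1/2}N\rceil$. Suppose that a subinterval of $[0,T]$ of length $L$ contains $J$ mergers, of which $J'$ are at price $y$. On this interval,*

$$\Delta S\le C\bigl[(M+J')\ell+\rho KL+JM/K\bigr].$$

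*Proof.* (a) Transfers never raise $B_k$, and they lower it at rate $B_kE_k/N$. They raise $H_k$ at rate at most $E_k$. A holder among the $k$ poorest is bought out by any richer empty agent. So transfers lower $H_k$ at rate at least $H_k(N-X-k)/N\ge H_k/8$.

Their contribution to the drift of $B_k(2+H_k/N)$ is therefore at most

$$\frac{B_k}{N}\Bigl(-2E_k+E_k-\frac{H_k}8\Bigr)\le-\frac{kB_k}{8N}.$$

Since $B_k$ is nonincreasing in $k$ and $B_1\le3M$,

$$\dot S\le\frac1N\sum_{k\ge1}B_k\le27\rho(K-1)+\frac9N\sum_{K\le k\le N/8}B_k.$$

(b) We always have $0\le\Psi\le CM\ell$. A merger changes one agent's wealth. It therefore changes each $H_k$ by at most $2$, and the rank of each uninvolved parcel by at most $1$. These changes add at most $CM/K$ to $\Psi$. The parcels involved add at most $C\ell$, and only if the merger is at price $y$. Now integrate (a). ∎

Let $\tau_*$ be the first time $t\ge10$ at which $X>3N/4$.

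**Lemma 4.** *Whp $x(t)\le2/(2+t)+o(1)$, uniformly on $[0,T]$.*

*Proof.* It suffices to show that $\max_yX_y=o(N)$ up to time $T\wedge\tau_*$. Indeed, (3) then gives $\dot x\le-x^2/2+o(1)$. This yields the stated bound, and hence $\tau_*>T$.

Suppose that $X_y$ reaches $\rho^{1/2}N$ at time $t_1$ and stays at or above this level until $t\le T\wedge\tau_*$. By (6), $t_1>t_0$. Put $t_2=t_1+C\ell\rho^{-1/2}$ with $C$ large. By (3), $X_y$ gains $O(\rho^{1/2}\ell N)$ before $t_2$.

By (4), $X_{>y}\le\rho^8N$ on $[t_2,t]$. So only $O(\rho^5N)$ mergers on that interval involve a holder priced above $y$. These include all mergers at price $y$. It remains to count splits at price $y$.

Let $t_3$ be the first time at which $M_{<y}\ge\rho^6N$. By (2), $\int_0^{t_3\wedge T}X_{<y}\,dt'=O(\rho^5N)$. Thus the part of $[t_2,t]$ before $t_3$ contains $O(\rho^5N)$ mergers in all. Lemma 3(b) with $K=\lceil\rho^3N\rceil$ bounds its splits by $O(\rho\ell N)$.

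After $t_3$, the inequality $\dot M_{<y}\ge M_{<y}M_{\ge y}/2N$ brings $M_{<y}$ to $M/2$ in time $O(\ell/\rho)$. By (4), after a further time $O(\ell/\rho)$ we have $X_{\ge y}<\rho^{1/2}N$ until $T$.

The part of $[t_2,t]$ after $t_3$ therefore has length $O(\ell/\rho)$. By (1) and the bound on the overflow rate, it contains $O(\ell N)$ mergers. Lemma 3(b) with $K=\lceil\rho^{1/2}N\rceil$ bounds its splits by $O(\rho^{1/2}\ell N)$.

Altogether $X_y(t)=O(\rho^{1/2}\ell N)=o(N)$. ∎

### Formation of full parcels

**Lemma 5.** *Whp, at time $T$ there are $(1+o(1))M$ parcels of positive rank, and all but $o(M)$ of them have rank $N^{1-o(1)}$.*

*Proof.* Put $v_i=b_i/(1-\varepsilon)$, so that $v_i\le1+2\varepsilon$. Define

$$q(v)=v-\min(v,1)^2,\qquad Q=\sum_iq(v_i),\qquad \zeta=\rho^{1/10}.$$

We show that $Q(T)\le2\zeta M$.

*One trade.* Suppose that the buyer is not one of the exceptional agents of Lemma 2. Let $v\ge v'$ be the two holdings before the trade. We claim that

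$$\Delta Q\le-2q(v)q(v')+8\varepsilon vv'.\tag{7}$$

An overflow leaves this buyer with a holding of at least $1$. So if $v+v'\le1$, there is no overflow, and $\Delta Q=-2vv'$. Otherwise the buyer ends with a holding in $[1,1+2\varepsilon]$, and there are two cases.

- If $v<1$, then $\Delta Q\le-2(1-v)(1-v')+4\varepsilon(v+v'-1)$, and $v+v'-1\le vv'$.
- If $v\ge1$, then $\Delta Q\le4\varepsilon v'$, and $2q(v)q(v')\le4\varepsilon v'$.

This proves (7). In particular, transfers to such buyers do not raise $Q$. Whp every agent has at most $2T$ meetings before $T$, so exceptional buyers contribute a total error of only $O(\rho^{17}N)$.

*The quantity $Q$ becomes small.* By (6) and (7), apart from negligible errors, $\dot Q\le-Q^2/N+C\varepsilon M^2/N$ on $[0,t_0]$. Hence

$$Q(t_0)=O(N/t_0+\varepsilon^{1/2}M)=o(\zeta M).$$

*It stays small.* Suppose that $Q$ reaches $2\zeta M$ at a time $t\in(t_0,T]$. Let $t_1>t_0$ be the time of its last upcrossing of $\zeta M$ before $t$. Choose a price $y$ such that both $Q_{\le y}(t_1)$ and $Q_{\ge y}(t_1)$ are at least $\zeta M/2$. Let $t_2$ be the first later time at which $Q_{\ge y}<\zeta M/4$, or $t$ if that comes sooner.

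By monotonicity, $M_{\ge y}\ge\zeta M/8$ on $[0,t_2)$ and $M_{\le y}\ge\zeta M/4$ after $t_1$. So (2) gives

$$\int_0^{t_2}X_{<y}\,dt'\le CN/\zeta,\qquad \int_{t_1}^{t_2}M_{>y}\,dt'\le CN/\zeta.\tag{8}$$

Every merger involves a holder whose price is not $y$. The sum of $vv'$ over mergers thus grows at rate at most $C\rho(M_{<y}+M_{>y})$. Since $M_{<y}\le2X_{<y}$, (7) and (8) show that the upward jumps of $Q$ on $(t_1,t_2]$ total $O(D)$, where

$$D=\varepsilon M/\zeta=o(\zeta M).$$

It follows that $t_2<t$. Because $Q\ge\zeta M$ on this interval, its downward jumps also total $O(D)$. By (7),

$$\int_{t_1}^{t_2}Q_{<y}Q_{\ge y}\,dt'=O(DN).\tag{9}$$

If $X_{<y}=aN$ at some time in $[t_1,t_2]$, then by (3) it was at least $aN/2$ for the preceding $a/8\rho$ units of time, up to negligible error. So (8) gives $a\le C(\rho/\zeta)^{1/2}$.

Now consider the last passage of $Q_{\ge y}$ from $\zeta M/2$ down to $\zeta M/4$, ending at $t_2$. During it $Q_{<y}\ge\zeta M/2$, so (9) gives $\int Q_{\ge y}\,dt'=O(D/\zeta\rho)$.

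Trades at prices at least $y$ change $Q_{\ge y}$ and $Q$ equally, so they remove only $O(D)$. Other trades reduce $Q_{\ge y}$ at rate $X_{<y}Q_{\ge y}/N$. The total decrease is therefore at most

$$O(D)+O\bigl((\rho/\zeta)^{1/2}D/\zeta\rho\bigr)=O(\rho^{3/20}M)=o(\zeta M).$$

This is a contradiction. Hence $Q(T)\le2\zeta M$.

*Ranks.* Put $\eta=\rho^{1/20}$. If $v\le1-\eta$, then $q(v)\ge\eta v$. Such parcels therefore contain only $O(\zeta M/\eta)=o(M)$ goods, and only $o(M)$ of them have positive rank.

The other parcels number $(1+o(1))M$ and have value above $1-2\eta$. Wealth never increases, so Lemma 1(c) shows that their ranks are $N^{1-o(1)}$. ∎

### The late period

**Lemma 6.** *For each $s\in(0,1)$,*

$$\min\bigl(x(N^s),3/4\bigr)\to\min(\varphi s,3/4)$$

*in probability. If $\varphi<3/4$, then $\sup_{t\ge T}x(t)\to\varphi$ in probability, and whp $X$ is constant after time $N^3$.*

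*Proof.* By (5), there are no mergers after $T/2$. Put $K=\lceil N^{(1-s)/2}\rceil$.

We first show that empty agents are spread evenly through the wealth order. If no transfer were a split, the drift of $H_k$ would be $E_kx-H_k(1-x)=kx-H_k$. Parcels held by the $k$ poorest have rank below $k$, so they split at total rate at most $3\rho k$. Also $0\le\dot x\le3\rho$. Thus $H_k-kx$ has drift

$$-(H_k-kx)+O(\rho k).$$

It has bounded jumps and variance rate $O(k)$. By Freedman's inequality, whp its martingale increments are at most $k^{2/3}$, for every $k\ge K$ and every window of length at most $\log N$ in $[T/2,N]$. Integrating over such a window gives

$$E_k(t)=\bigl(1-x(t)+O(\rho)\bigr)k\qquad(K\le k\le N,\ T\le t\le N).\tag{10}$$

Follow each parcel that has positive rank at time $T$, keeping the buyer's part at every split. Let $r_i$ be their ranks, and put $\Lambda=\sum_i\log\max(r_i,K)$. By Lemma 5, $\Lambda(T)=(\varphi+o(1))N$.

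Before $\tau_*$, summation by parts and (10) show that a parcel of rank $r>K$ lowers $\Lambda$ at mean rate

$$\frac1N\sum_{k=K+1}^rE_k\log\frac k{k-1}=(1+o(1))(1-x)\frac{r-K}N.$$

It splits at rate $E_r/N=(1+o(1))(1-x)r/N$. A parcel of rank at most $K$ splits at rate at most $K/N$. Hence

$$\dot X=-(1+o(1))\dot\Lambda+O(\rho K).$$

The last term integrates to $o(N)$ by time $N^s$. There are at most $N$ splits, so the martingale parts have variance $O(N\log^2N)$. Also $X(T)=o(N)$ by Lemma 4. With $t=N^s\wedge\tau_*$, we obtain

$$X(t)=\varphi N-\Lambda(t)+o(N).\tag{11}$$

A rank of at least $k\ge K$ falls below $k$ at rate $E_k/N$. Before $\tau_*$ this rate lies between $k/5N$ and $k/N$. So for any small $\delta>0$, whp all but $o(M)$ of the ranks are at least $N^{1-s-\delta}$ at time $t$. If $\tau_*>N^s$, then whp all of them are at most $N^{1-s+\delta}$.

By (11), $x(t)\le\varphi s+o(1)$, with equality if $\tau_*>N^s$. Since $X$ is nondecreasing, the first claim follows.

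Now let $\varphi<3/4$ and take $s=1-\delta$. At time $N^s$, whp all ranks are at most $N^{2\delta}$. Use Lemma 3(a) with $y=p$ and $K=1$. At that time $\Psi=O(\delta N)$, and $S+72\Psi$ is a supermartingale until $\tau_*$. So the expected number of further splits before $\tau_*$ is $O(\delta N)$. Letting $\delta\to0$ shows that whp $\tau_*=\infty$, and that $\sup_{t\ge T}x\to\varphi$.

Finally, $\dot\Psi\le-1/8N$ while any rank is positive. Splitting therefore ends within a time that is $O(N^2)$ in probability. ∎

## RESULTS AND DISCUSSION

**Theorem 1 (the demand curve).** *Assume (C). Let $\log t_N/\log N\to s\in(0,\infty]$, with $\log t_N=o(N)$, and put*

$$z_*=\bigl(1-2\varphi\min(s,1)\bigr)_+.$$

*The empirical distribution of prices at time $t_N$ converges weakly, in probability, to $(1-z_*)\delta_1+z_*\delta_A$. In particular,*

$$\text{mean price}\to1+(A-1)z_*,\qquad \text{variance of prices}\to(A-1)^2z_*(1-z_*).$$

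*Proof.* Fix $y\in(1,A)$. Let $Z=zN$ be the number of agents, empty or not, whose price exceeds $y$. When one of them meets an agent with price at most $y$, the lower price prevails exactly when its owner is a holder. Hence

$$Z\to Z+1\ \text{ at rate }\ \frac{Z(N-Z-X_{\le y})}N,\qquad Z\to Z-1\ \text{ at rate }\ \frac{ZX_{\le y}}N.\tag{12}$$

Whp $p<y$, so that $X_{\le y}=X$ after $\tau$.

Put $x_*=\varphi\min(s,1)$ and fix $u>0$. By Lemma 6 and the monotonicity of $X$, $\min(x,3/4)\to\min(x_*,3/4)$ uniformly on $[t_N-u,t_N]$. The martingale part of $z$ on this window is $O(N^{-1/2})$ in probability.

If $x_*\ge1/2$, then $\dot z\le-z^2+o(1)$ on the window. So $z(t_N)\le1/u+o(1)$, and $z(t_N)\to0$.

Suppose that $x_*<1/2$. Since $\dot Z\ge-Z$, whp $z(10)\ge c$. By Lemmas 4 and 6, whp $x\le1/2-c$ throughout $[10,t_N]$. While this holds and $z$ is below a small constant $c'$, the upward rate in (12) exceeds the downward rate by a fixed factor.

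By the gambler's ruin bound, each excursion below $c'$ reaches $c'/2$ with probability at most $e^{-cN}$. There are only $e^{o(N)}$ meetings by time $t_N$, so whp $z\ge c'/2$ throughout. On the final window,

$$\dot z=z(1-2x_*-z)+o(1).$$

Letting $N\to\infty$ and then $u\to\infty$ gives $z(t_N)\to1-2x_*$.

In both cases the limit is $z_*$ for every $y\in(1,A)$, which proves the theorem. ∎

The simulations of [1] run for a time of order $N$, so $s=1$. The limiting demand curve is then a straight line in $\rho\log N$, falling from the highest price to the lowest, followed by a flat part. The population size enters through this product. The variance is positive for $\varphi<1/2$ and zero beyond, which is a change of phase of the kind suggested in [1].

**Theorem 2 (its lifetime).** *Assume (C). The following limits hold in probability:*

$$\frac{\log\tau_c}{N}\to(1-\varphi)\log\frac{1-\varphi}{\varphi}-(1-2\varphi)\quad\text{if }\varphi<\tfrac12,$$

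$$\frac{\log\tau_c}{\log N}\to\frac1{2\varphi}\quad\text{if }\varphi>\tfrac12.$$

*Proof.* Take $y=p$ in (12), so that $\tau_c$ is the extinction time of $Z$.

Let $\varphi>1/2$. Theorem 1 gives $\tau_c>N^s$ whp for every $s<1/(2\varphi)$. For $1/(2\varphi)<s<1$, Lemma 6 gives $x\ge1/2+c$ whp from time $N^s$ onwards. Then $\dot Z\le-2cZ$, and $Z$ dies out within a further time $O(\log N)$.

Let $\varphi<1/2$. At time $N^3$, whp $Z\ge cN$ and $X$ has reached its final value $(\varphi+o(1))N$. Rescale time by $X/N$. Then $Z$ is the logistic chain with upward rate $rZ(1-Z/n)$ and downward rate $Z$, where $n=N-X$ and $r=n/X$.

We use the following known result [7, 8]. If $r\to r_\infty>1$ and the chain starts at or above $cn$, then the logarithm of its extinction time, divided by $n$, converges in probability to $\log r_\infty+1/r_\infty-1$. Here $n/N\to1-\varphi$ and $r_\infty=(1-\varphi)/\varphi$, which gives the claim. ∎

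The next result shows that goods must become scarce as $N$ grows if a demand curve is to persist. It needs no bound on $A$ and also holds when every agent starts with exactly one unit of money.

**Theorem 3 (fixed supply).** *For any fixed $\rho>0$ and $A>1$, we have $\tau_c=O(\log N)$ in probability.*

*Proof.* By Lemma 1(b), $M_p>M/2$ after a time $O(\log N)$. Then $X_p\ge cN$, and (2) gives $M_{>p}\le1$ after a further time $O(\log N)$.

Parcels of value at most $\rho/4$ contain at most $M/4$ goods. So from then on at least $c_1N$ parcels have price $p$ and value above $\rho/4$, for a constant $c_1>0$.

Call an agent *free* if he is not a holder at price $p$. Let $F$ be the number of free agents with wealth below $\rho/4$. When one of them meets such a parcel, the trade overflows. Since $X_p$ never decreases, $\dot X_p\ge c_1F$.

Let $U$ be the set of at least $cN$ agents given by Lemma 1(c). Let $F_U\le F$ be the number of its members who are free. We always have $\dot F_U\ge-F_U$.

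Suppose that $X_p\le3N/4$. If $F<N/8$, then at least $N/9$ free agents outside $U$ have money at least $\rho/8$. Each would buy out any holder at price $p$ in $U$. In that case

$$\dot F_U\ge(|U|-F_U)/9-F_U.$$

Whether or not $F<N/8$, the drift of $X_p+c_1F_U/2$ is therefore at least $cN$. So $X_p$ exceeds $3N/4$ within a further expected time $O(1)$. After that, (12) with $y=p$ gives $\dot Z\le-Z/2$, and consensus follows in time $O(\log N)$. ∎

**Total wealth.** From time $\tau$ onwards all goods are valued at $p$, even while empty agents keep high prices. In units where each agent starts with goods $f$ and money $1-f$, wealth per agent is then exactly

$$1-f+pf.$$

This holds for every $N$ and all positive initial prices. Since the lowest price in [1] is below $1$, it gives a decreasing straight line, as reported there.

**The sell model.** Make the substitution $(d,b,h)\mapsto(b,d,1/h)$. A sale of goods at the higher price becomes a purchase of money at the lower price. Having no money becomes being empty. The sell model of [1], with ties treated correspondingly, is therefore the buy model in other variables.

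Its prices end at the highest initial price $h_{\max}$. For fixed $f$, Theorem 3 shows that they do so in time $O(\log N)$. Final wealth per agent is $1-f+h_{\max}f$. This accounts for the flat price curve and the increasing linear wealth reported for that model. It also shows that the two sets of rules have no intrinsic asymmetry.

## CONCLUSION

The buy model has an exact demand curve on the scale $\rho\asymp1/\log N$. Its slope comes from the number of record-low budgets that a parcel meets, and its threshold is the point at which half the agents hold goods. The raised prices are carried by agents with nothing to sell. They eventually disappear, on the time scales given in Theorems 2 and 3.

Theorems 1 and 2 depend on condition (C), on the stated rule for equal prices, and on an arbitrarily small spread in initial money. They do not cover wider price ranges, including the untruncated normal law of [1]. They are limits in which $\log N$ is large, and we claim no numerical fit at $N=100$.
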